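\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{theorem*}{Theorem}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem*{remark*}{Remark}

\newcommand{\sh}{\mathcal}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Affine diagonal and the resolution property]{Spaces with affine diagonal have the resolution property away from codimension three}
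\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an algebraic space with affine diagonal, of finite type over an excellent separated scheme, has the resolution property outside a closed subset of codimension $\geq 3$. The space need not be reduced or separated, and outside such a subset the condition on the diagonal is necessary. The proof kills the obstruction to extending a resolution by means of bundles of rank two. Its main step replaces weak approximation, which fails on non-separated spaces, by an independence theorem for residues.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A noetherian scheme or algebraic space has the \emph{resolution property} if each coherent sheaf receives a surjection from a locally free sheaf of finite rank. Totaro showed that this forces the diagonal to be affine \cite[Prop.~1.3]{Totaro}, and asked about the converse. For separated surfaces the converse was established in increasing generality in \cite{SV}, \cite{GrossSurf} and \cite{Mathur}.

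In higher dimension, Gross conjectured that the resolution property holds on separated schemes once a closed subset of codimension $\geq 3$ is removed \cite[Conj.~2.0.3]{GrossThesis}. Mathur and Schr\"oer \cite{MS} proved this for excellent, reduced, separated schemes. They also treat non-reduced separated schemes over $\mathbb{F}_p$, and separated algebraic spaces which are normal, or reduced and of characteristic zero. These are the strongest results we know of in the literature. Here we drop reducedness, allow algebraic spaces in all characteristics, and replace separatedness by Totaro's necessary condition.

\begin{maintheorem}\label{main}
Let $X$ be an algebraic space with affine diagonal which is of finite type over an excellent separated noetherian scheme $S$.
\begin{enumerate}
\item Let $\Sigma$ be a finite, possibly empty, subset of an affine open subscheme of $X$. Then some open subspace containing $\Sigma$ and all points of codimension $\leq 2$ has the resolution property.
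\item For each coherent sheaf $\sh F$ there is a surjection $\sh E\to\sh F$, with $\sh E$ coherent on $X$ and locally free outside a closed subset of codimension $\geq 3$.
\end{enumerate}
\end{maintheorem}

\noindent The main theorem of \cite{MS} is the case where $X=S$ is reduced. Together with Totaro's result, Theorem \ref{main} gives an equivalence: \emph{a quasi-separated algebraic space of finite type over $S$ has the resolution property away from codimension three if and only if its diagonal is affine away from codimension three.} The following theorem expresses this geometrically.

\begin{theorem*}[{\cite[Thm.~1.1]{Totaro}, \cite[Thm.~1.1]{GrossTensor}}]
A noetherian algebraic space has the resolution property precisely when the frame bundle of some locally free sheaf on it is a quasi-affine scheme.
\end{theorem*}

We now describe the strategy. By \cite{MS}, a coherent sheaf can be resolved on an open set containing all points of codimension $\leq 1$, and then only finitely many points of codimension two are missing. Mathur and Schr\"oer arrange for the missing points to be regular. This is impossible if $X$ is nowhere reduced. It also uses that finitely many points of codimension $\leq1$ lie in a common affine open set, which is false without separatedness. We return instead to the method of \cite{SV} and \cite{GrossSurf}, where the obstruction to crossing the missing points lies in a second cohomology group. We kill it in two steps.
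\begin{enumerate}
\item A principal part along a divisor defines a $\mathbb{G}_a$-torsor. We show that many of these torsors extend, by Serre's construction, to bundles of rank two defined at all points of codimension $\leq 2$.
\item We show that the obstruction vanishes on the product of these torsors. Otherwise there is a linear relation between residues at several non-separated points of codimension two. On a common birational model, we propagate a minimal relation along the exceptional curves. We find that the local schemes at these points have the same punctured spectrum, which an affine diagonal forbids.
\end{enumerate}

In dimension $\geq 3$ the propagation meets a difficulty that surfaces do not have. One divisor can be contracted onto two of our points along different rulings, as happens for the two curves of an Atiyah flop. We overcome this with a result in commutative algebra. Call a subgroup $N$ of an $R$-module \emph{thick} if every submodule $M'$ is generated by $N\cap M'$.

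\begin{maintheorem}\label{thick}
Let $A\to O$ be a local homomorphism of noetherian local rings whose residue field extension $k\subset\kappa$ is finitely generated. Let $R_1,\dots,R_r\subset O$ be noetherian local $A$-subalgebras dominated by $O$, with $\kappa$ finite over their residue fields. Let $M$ be a union of $O$-modules of finite length which is killed by a power of the maximal ideal of each $R_i$. Suppose that there are units $b_i\in R_i$ such that $g(b_i)M=M$ for all $j\neq i$ and all monic polynomials $g$ over $R_j$. If $N_i\subset M$ are $R_i$-submodules of finite colength, then $N_1+(N_2\cap\dots\cap N_r)$ is thick in the $R_1$-module $M$.
\end{maintheorem}

\begin{remark*}
One would like to have Theorem \ref{main} for all noetherian algebraic spaces with affine diagonal. We do not reach this, because we need the base $S$ to compare non-separated points. We also leave aside algebraic stacks, and the analogue of part (1) for non-schematic points of codimension $\geq 3$.
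\end{remark*}

\noindent\textbf{Structure of the paper}: Section \ref{parts} constructs the bundles of rank two, and Section \ref{algebra} proves Theorem \ref{thick}. In Section \ref{residues} we show that the obstruction vanishes, and in Section \ref{resolutions} we use this to resolve a given coherent sheaf. Section \ref{resolving} produces a single sheaf that tests the resolution property, and concludes.

\medskip
\noindent\textbf{Notation and conventions}: Throughout, $X$ and $S$ are as in Theorem \ref{main}. For $y\in X$ we write $\cO_y$ for the henselian local ring, that is, the colimit over the elementary \'etale neighborhoods of $y$. It has maximal ideal $\m_y$, residue field $\kappa(y)$ and punctured spectrum $X_y^\circ$. Stalks on $X$ are taken over $\cO_y$, and the \emph{codimension} of $y$ is $\dim\cO_y$. An open set is \emph{big} if it contains all points of codimension $\leq 2$. A closed set without points of codimension $\leq 1$ has only finitely many points of codimension two, since they are among its generic points. Since the diagonal is affine, every morphism from an affine scheme to $X$ is affine. Locally free sheaves have finite rank.

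\section{Principal parts}\label{parts}

In this section we construct the bundles of rank two. They are first defined in codimension $\leq1$, and then extended by the following standard lemma.

\begin{lemma}\label{extend}
Let $\sh E$ be locally free on an open set $W\subset X$ containing all points of codimension $\leq1$. For each $y\notin W$ of codimension two, let $E_y$ be a free $\cO_y$-module extending $\sh E|_{X_y^\circ}$. Then $\sh E$ extends to a locally free sheaf, with these stalks, on a big open set containing $W$. A homomorphism to or from a coherent sheaf on $X$ extends along with $\sh E$, provided it extends to each $E_y$.
\end{lemma}

\begin{proof}
We treat one point at a time. The data at $y$ descend to an elementary \'etale neighborhood. Shrink it until the preimage of $X\sm W$ maps isomorphically onto an open part of $\ol{y}$. Then glue along the resulting elementary distinguished square.
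\end{proof}

Let $\xi\in X$ have codimension one, let $h\in\cO_\xi$ be a parameter, and let $\sh G$ be quasi-coherent. The module of \emph{principal parts} is the local cohomology $H^1_\xi(\sh G)=\operatorname{coker}(\sh G_\xi\to\sh G_\xi[1/h])$. By excision, a principal part $\psi$ defines a $\sh G$-torsor on some open set containing $\xi$ and $X\sm\ol\xi$, trivialized over $X\sm\ol\xi$. If $y$ has codimension two, then $X_y^\circ$ maps into this open set, and we obtain a class
\[\partial_y\psi=\partial_{\xi,y}\psi\in H^1(X_y^\circ,\sh G)=H^2_y(\sh G).\]
It vanishes for $y\notin\ol\xi$ and for almost all $y$.

Let $\p\in X_y^\circ$ lie over $\xi$. The normalization of $\cO_y/\p$ is a discrete valuation ring, and it induces a discrete valuation $v$ of $\kappa(\xi)$, with valuation ring $O_v$. We call these finitely many valuations the \emph{places of $\xi$ at $y$}. Different points $y$ may share a place. They then have the same image $\sigma\in S$, because $S$ is separated.

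Each place $v$ defines a topology on the artinian ring $T=\cO_\xi/(h)$, as follows. Take a finitely generated $\cO_{S,\sigma}$-subalgebra of $T$ on which $v\geq0$, and let $R(v)$ be its localization at the center of $v$. If the subalgebra is large enough, then $T$ is a localization of $R(v)$, and the residue field of $v$ is algebraic over that of $R(v)$. Comparing the dimension formula for $R(v)_{\rm red}$ with that for an \'etale chart of $\ol\xi$ at $y$, we get $\dim R(v)=1$. By excellence we may enlarge the subalgebra so that $R(v)_{\rm red}=O_v$. Fix such a ring. The powers of its maximal ideal define a ring topology on $T$, in which finitely generated $R(v)$-submodules are bounded. We say ``close at $v$'' for this topology.

\begin{lemma}\label{places}
Let $\sh V$ be a finite set of places of $\xi$.
\begin{enumerate}
\item If $u\in T$ and $v(u)>0$, then $u^n\to0$ at $v$.
\item One can approximate arbitrary elements of $T$ at the places $v\in\sh V$ simultaneously. The residues of the elements in any neighborhood of zero at $\sh V$ include a nonzero ideal of $\bigcap_{v\in\sh V}O_v$.
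\item Let $N\geq0$. If $c\in T$ is close enough to zero at the places at $y$, then $c$ agrees with an element of $\m_y^N$ at all $\p\in X^\circ_y$ over $\xi$. In particular, if $\gamma\in H^1_\xi(\sh G)$ is killed by $h$, then $\partial_y(c\gamma)=0$ for all $c$ close enough to zero at these places.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The algebra $R(v)[u]$ is finite and local, and $u$ lies in its maximal ideal.

(2) Choose $e\in T$ with positive value at $v$ and negative value at the other places. By (1), $1/(1+e^n)$ tends to $1$ at $v$ and to $0$ at the others. This gives the first claim. In particular there are such approximate idempotents $e_v$ with $\sum e_v=1$. An element of $\kappa(\xi)$ with large values on $\sh V$ has lifts $c_v$ close to zero at $v$, and $\sum e_vc_v$ is a lift close to zero at $\sh V$ for suitable $e_v$.

(3) Let $T_\p$ be the artinian quotient of $(\cO_y)_\p$ obtained by pulling back $T$. Let $R_\p\subset T_\p$ be the image of $\cO_y$, and let $v$ be the place given by $\p$. The chosen generators of $R(v)$ are integral over the henselian ring $R_\p$. They generate a finite local $R_\p$-algebra $R'_\p\subset T_\p$, and we get a local homomorphism $R(v)\to R'_\p$. The image of $\m_y^N$ has finite colength in $\prod R'_\p$, which proves the first claim. The second follows because $\partial_y\gamma$ is killed by a power of $\m_y$.
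\end{proof}

We will also use the following observation.
\begin{itemize}
\item[$(*)$] If each of finitely many discrete valuations of a field is negative somewhere on a subring, then some element of the subring is negative for all of them.
\end{itemize}
Indeed, if $f$ is negative for exactly the valuations other than $v$, and $v(f')<0$, take $f^n+f'$ with $n\gg0$.

\begin{setup}\label{setup}
Let $U$ be an affine open set containing $\Sigma$. Adding disjoint affine open sets, we may assume that $U$ is dense. Put $H=X\sm U$. Each generic point $\eta$ of $H$ has codimension one, since $X_\eta^\circ$ is affine and non-empty. Choose an affine elementary \'etale neighborhood $U_\eta$ of $\eta$ in which the preimage of $H$ is the zero set of a function $h_\eta$. We may assume that this reduced zero set maps isomorphically onto an open set $H_\eta\subset\ol\eta$ which meets no other component of $H$. Put
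\[W=U\cup\bigcup_\eta H_\eta,\qquad I=\{y\in X\sm W \text{ of codimension two}\}.\]
Then $W$ is open and $I$ is finite. Let $\sh V_\eta$ be the set of places of $\eta$ at the points of $I$. We arrange that \emph{no $v\in\sh V_\eta$ has a center on $H_\eta$}, by shrinking $U_\eta$ so as to remove the centers. This may enlarge $I$, but the new places are centered at points that have just been removed.
\end{setup}

For $\psi\in H^1_\xi(\cO_X)$, let $\sh K_\psi$ be the sheaf of functions of degree $\leq1$ on the associated $\mathbb G_a$-torsor. It is an extension of $\cO$ by $\cO$, and the constant function $1$ is a section $s_\psi$.

\begin{definition}
We call $\psi$ \emph{admissible} if the following hold.
\begin{enumerate}
\item The torsor can be defined on an open set containing $\Sigma$.
\item We have $\partial_y\psi=0$ for $y\in I$.
\item At every other point $y$ of codimension two, $\partial_y\psi$ is zero or is the \v Cech class of $1/(ab)$ for a system of parameters $a,b\in\cO_y$.
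\end{enumerate}
\end{definition}

In the last case, $\sh K_\psi|_{X^\circ_y}$ is given by the Koszul sequence $0\to\cO\to\cO^2\to\cO\to0$, with $s_\psi=(a,b)$ up to signs. This sequence is exact on $X_y^\circ$ whatever the depth of $\cO_y$. So Lemma \ref{extend} extends $(\sh K_\psi,s_\psi)$ to a big open set containing $\Sigma$. At the points of $I$ we use the split extension, so that the torsor itself extends across $I$.

\begin{proposition}\label{supply}
\begin{enumerate}
\item For each $\xi$ of codimension one there are a parameter $h$ and a unit $u$ in $\cO_\xi$ such that $v(u)>0$ for all places at points of $I$, and $u^n/h$ is admissible for $n\gg0$.
\item Let $\eta$ be a generic point of $H$ and $l\geq1$. If $c\in\cO_\eta/(h_\eta^l)$ is close enough to zero at $\sh V_\eta$, then $c/h_\eta^l$ is a difference of two admissible classes.
\item Let $y\in H_\eta$ have codimension two. Some locally free sheaf on a big open set containing $\Sigma$ has a section that vanishes at $y$ but at no point of $I$.
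\end{enumerate}
\end{proposition}

\begin{proof}
We start with (2). Write $c=c_1/g$ with functions $c_1,g$ on $U_\eta$ and $g(\eta)\neq0$. By $(*)$ there is a multiple $f$ of $g$ with $f(\eta)\neq0$ and $v(f)<0$ for all $v\in\sh V_\eta$. Consider
\[\frac{1+f^nc}{f^nh_\eta^l}\qquad\text{and}\qquad\frac{1}{f^nh_\eta^l}.\]
For $n\gg0$, both have boundary zero at $I$, by Lemma \ref{places}. Their torsors are defined on $U$, and at the points of $H_\eta$ where $f\neq0$. At a point of codimension two in $H_\eta$ where $f=0$, the numerators are units and $f^n,h^l_\eta$ is a system of parameters. So both classes are admissible. The second class also proves (1) for $\xi=\eta$. It proves (3) if we choose $g$ with $g(y)=0$ and use the Koszul extension at $y$.

It remains to prove (1) for $\xi\in U$. Let $\sh V$ be the finite set of places of $\xi$ at points of $H$. Choose $h\in\Gamma(U,\cO)$ which is a parameter at $\xi$. Choose $a\in\Gamma(U,\cO)$ with $a(\xi)\neq0$ which vanishes on the other components of $V(h)$, and at the centers of those $v\in\sh V$ that have a center on $\ol\xi\cap U$.

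There is an $f\in\Gamma(U,\cO)$ with $v(f)<v(a)$ for the remaining $v\in\sh V$, and which is nonzero at the following points: $\xi$, the points of $\Sigma$, the centers, and the points of codimension two in $\ol\xi\cap V(a)$. To find it, specialize these finitely many points to closed points of $U$. Take $f_0$ as in $(*)$, and take $g$ vanishing at exactly those of the closed points where $f_0$ does not. Then $f=f_0^m+g$ works for $m\gg0$.

Now $u=a/f$ is positive on $\sh V$. For $n\gg0$ the class $a^n/h$ comes from $H^1_{\ol\xi}(U,\cO)$. So the torsor of $u^n/h$ is defined on $U_f\cup(X\sm\ol\xi)$, which contains $\Sigma$. Its boundary vanishes at the points of $H$ by Lemma \ref{places}. At the remaining points of codimension two, $a$ is a unit and $f^n,h$ is a system of parameters.
\end{proof}

Let $\sh A$ be the algebra of functions on the product of the torsors of all admissible classes. It is the colimit of the locally free sheaves
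\begin{equation}\label{stages}
\sh K=\Sym^n\sh K_{\psi_1}\otimes\dots\otimes\Sym^n\sh K_{\psi_m},
\end{equation}
and its unit comes from the sections $s=\bigotimes s_{\psi_i}^n$. We only use $\sh A$ over the local rings at points of $I$ and at points of codimension $\leq1$. There it is a polynomial algebra.

\section{Thick subgroups}\label{algebra}

This section is independent of the previous one and proves Theorem \ref{thick}. The idea is to measure modules over the different rings $R_i$ by a single averaged length. This device is familiar from the theory of amenable algebras (compare \cite{Elek}). For later use, note that a subgroup is thick if and only if its preimage under a surjection of modules is thick.

\begin{lemma}\label{translates}
Let $R$ be an artinian local ring and $M$ an $R[b]$-module on which all monic polynomials in $b$ act surjectively. If $N,N'\subset M$ are $R$-submodules of finite colength, then $N'+b^mN=M$ for $m\gg0$.
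\end{lemma}

\begin{proof}
Monic polynomials act injectively on the Matlis dual of $M$ over $R$. The annihilators $E,E'$ of $N,N'$ in this dual have finite length, and we must show $E\cap b^mE'=0$. Let $L$ be the $R[b]$-module generated by $E$ and $E'$. Filter $L$ by the annihilators of the powers of $\m_R$. The graded pieces are finitely generated and torsion-free over $(R/\m_R)[b]$, so they have bases. In these bases, the initial forms of elements of $E$ have bounded degree in $b$. Those of nonzero elements of $b^mE'$ have degree $\geq m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thick}]
Replace $O$ by its completion modulo the annihilator of $M$, and the $R_i$ by their images, which are artinian. Let $\kappa_i$ be the residue field of $R_i$. For $i\geq2$, Hensel's lemma gives a finite $R_i$-subalgebra $R_i'\subset O$ whose residue field is the separable closure of $\kappa_i$ in $\kappa$. The $R_i'$-submodule $\{m: R_i'm\subset N_i\}$ has finite colength, and each monic polynomial over $R_i'$ divides one over $R_i$. So we may assume that $\kappa/\kappa_i$ is purely inseparable for $i\geq2$.

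Lift a transcendence basis of $\kappa_1/k$ to $x=(x_1,\dots,x_\delta)$ in $R_1$. For a finite set $e\subset M$, let $\Phi_n(x,e)$ be the $A$-span of the elements $x^\alpha e$ with $|\alpha|\leq n$. For an $A$-submodule $N\subset M$ put
\[d(N)=\sup_e\ \lim_n\ \binom{n+\delta}{\delta}^{-1}\ell_A\bigl(\Phi_n(x,e)/(\Phi_n(x,e)\cap N)\bigr).\]
The limit is taken along a fixed non-principal ultrafilter. It increases with $e$, so the supremum is a directed limit. We claim:
\begin{enumerate}
\item[(a)] $d(uN)=d(N)$ for units $u\in O$.
\item[(b)] $d(L\cap L_1\cap\dots\cap L_l)+(l-1)d(L)\leq\sum_a d(L\cap L_a)$.
\item[(c)] There are constants $c_i>0$ such that $d(N)=c_i\,\ell_{R_i}(M/N)$ for all $R_i$-submodules $N$ of finite colength.
\end{enumerate}
For (a), replace $e$ by $ue$. For (b), note that $(\Phi_n\cap L)/(\Phi_n\cap L\cap\bigcap L_a)$ embeds in the sum of the modules $(\Phi_n\cap L)/(\Phi_n\cap L\cap L_a)$.

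For (c) with $i=1$, let $A(x)$ be the polynomial ring over $A$ in $\delta$ variables, localized at the prime generated by $\m_A$. It maps to $R_1$ via $x$. The images of the $\Phi_n(x,e)$ in $M/N$ form a good filtration of a finitely generated module over the polynomial ring. By the theory of Hilbert polynomials, the limit is the length of the $A(x)$-submodule generated by $e$. So (c) holds with $c_1=[\kappa_1:k(x)]$.

For $i\geq2$, write $x_j^q=x_j'+n_j$ with $x'_j\in R_i$ and $n_j\in\m_O$, where $q$ is a power of the characteristic exponent. Given $e$, let $e'$ consist of its multiples by $x^\alpha n^\beta$ with all $\alpha_j<q$. This set is finite, because the $n_j$ act nilpotently on $e$. We have
\[\Phi_n(x,e)\subset\Phi_{\lfloor n/q\rfloor}(x',e')\qquad\text{and}\qquad\Phi_{\lfloor n/q\rfloor}(x',e)\subset\Phi_n(x,e').\]
The previous argument, applied to $x'$, gives (c) with $c_i=q^{-\delta}[\kappa_i:k(x')]$.

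Next we show, by descending induction on $i$ and for all choices of the $N_j$, that
\begin{equation}\label{additive}
d(N_i\cap\dots\cap N_r)=d(N_i)+\dots+d(N_r).
\end{equation}
The inequality $\leq$ is (b) with $L=M$. Put $N=N_{i+1}\cap\dots\cap N_r$ and let $l\geq1$. By Lemma \ref{translates} we can successively choose powers $u_1,\dots,u_l$ of $b_i$ such that, for each $j>i$, the colength of $\bigcap_au_aN_j$ is $l$ times that of $N_j$. By induction and (c), $d(\bigcap_au_aN)=l\,d(N)$. Since $u_aN_i=N_i$, properties (a) and (b) give
\[l\,d(N)+(l-1)d(N_i)\leq l\,d(N_i\cap N).\]
Letting $l\to\infty$ proves \eqref{additive}.

Finally, put $N=N_2\cap\dots\cap N_r$ and let $M'\subset M$ be an $R_1$-submodule. Put $L=M'+N_1$ and $L'=N_1+R_1(L\cap N)$. Then $L\cap N=L'\cap N$, so $d(L)=d(L')$ by \eqref{additive}, and $L=L'$ by (c). Each element of $L\cap N$ is congruent modulo $N_1$ to an element of $M'\cap(N_1+N)$. The latter group contains $M'\cap N_1$, so it generates $M'$.
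\end{proof}

\section{Residues}\label{residues}

The goal of this section is the following substitute for weak approximation. We keep Setup \ref{setup}, and $\eta$ runs through the generic points of $H$.

\begin{theorem}\label{approx}
For every coherent sheaf $\sh G$ on $X$, the boundary map
\[\bigoplus_\eta H^1_\eta(\sh G\otimes\sh A)\longrightarrow\bigoplus_{y\in I}H^2_y(\sh G\otimes\sh A)\]
is surjective.
\end{theorem}

Before giving the proof, we pass to a normal scheme and dualize.

\subsection*{A finite cover}
The cokernel is right exact in $\sh G$, and it vanishes if $\sh G$ has nowhere dense support. By d\'evissage we may assume that $\sh G$ is a module on a reduced irreducible component of $X$. That component has a finite surjective cover $\nu:\tilde X\to \nu(\tilde X)\subset X$ by a normal integral scheme \cite[Thm.~B]{Rydh}. For some nonzero coherent ideal $\sh J\subset\cO_{\tilde X}$ there is a generically surjective map $(\nu_*\sh J)^{\oplus m}\to\sh G$. So it suffices to treat $\sh G=\nu_*\sh J$.

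The scheme $\tilde X$ has affine diagonal. Let $K$ be its function field, and write $R_p$ for the Zariski local ring of a model of $K$ at a point $p$. Let $\tilde I$ be the set of points of codimension two over $I$. From now on $y$ and $z$ denote points of $\tilde I$.

The torsor of an admissible $\psi\in H^1_\xi(\cO_X)$ has a coordinate $t_\psi$ over $X\sm\ol\xi$. So the pullback of $\sh A$ has generic stalk $\sh A_K=K[t_\psi]_\psi$, and its stalk at $y$ is
\[\sh A_y=R_y[t_\psi-\psi_y]_\psi.\]
Here $\psi_y\in K$ is unique modulo $R_y$. Along the height one primes of $R_y$ over $\xi$ its principal part is the pullback of $\psi$, and along the others it is regular. We call a subset of $\sh A_K$ \emph{bounded} if for each $y$ it lies in $a_y^{-1}\sh A_y$ for some $a_y\in K^\times$.

Cover $\tilde X$ by finitely many affine open sets and compactify each over $S$. Let $Y$ be the normalized closure of the generic point in the product of these compactifications. Then $Y$ is separated, and each $y$ has a proper birational model $Y_y\to\Spec R_y$ which is a localization of an open subset of $Y$. This morphism is an isomorphism over the punctured spectrum. Its closed fiber $C_y\subset Y$ is connected and of dimension $\leq1$. By the dimension formula, the closed points of $C_y$ are its points of codimension two in $Y$.

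\subsection*{Duality}
For a point $p$ of codimension two on $\tilde X$ or $Y$, put
\[D_p=\Hom_{\mathbb Z}(H^2_p(R_p),\mathbb Q/\mathbb Z),\qquad\Omega_p=K\otimes_{R_p}D_p.\]
The module $H^2_p(R_p)$ is divisible, so $D_p\subset\Omega_p$. For a height one prime $\xi$ of $R_p$, define the additive map
\[\Res_{\xi,p}:\Omega_p\to\mathbb Q/\mathbb Z,\qquad \gamma\otimes\varphi\mapsto\varphi(\partial_{\xi,p}\gamma).\]
It vanishes on $R_\xi D_p$. The completion of $R_p$ is a domain, so $\Spec R_p\sm\ol\xi$ has no higher quasi-coherent cohomology by the Hartshorne--Lichtenbaum theorem \cite[Thm.~3.1]{Hartshorne}. Hence $\partial_{\xi,p}:K\to H^2_p(F)$ is surjective for every nonzero fractional ideal $F$. In particular,
\begin{equation}\label{nondeg}
\Res_{\xi,p}(K\omega)=0\quad\text{implies}\quad\omega=0.
\end{equation}
An element $\omega$ with $F\omega\subset D_p$ is the same as a functional on $H^2_p(F)=H^2_p(R_p)\otimes F$. Its value on $\partial_{\xi,p}\gamma$ is $\Res_{\xi,p}(\gamma\omega)$.

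Now let $\lambda:\bigoplus_yH^2_y(\sh J\otimes\sh A)\to\mathbb Q/\mathbb Z$ be a functional which kills the image of the boundary map. For $f\in\sh J_y\sh A_y$ let $\lambda_y(f)\in D_y$ be the functional $\beta\mapsto\lambda(\beta\otimes f)$, and extend this to a $K$-linear map $\lambda_y:\sh A_K\to\Omega_y$. For each $\tilde\eta\in\tilde X$ over a generic point of $H$ we have
\begin{equation}\label{global}
\sum_{y\in\ol{\tilde\eta}}\Res_{\tilde\eta,y}\lambda_y(f)=0\qquad\text{for all }f\in\sh A_K.
\end{equation}
We must show that all $\lambda_y$ vanish. We first transfer them to $Y$.

\begin{lemma}\label{transfer}
For the closed points $p\in C_y$ there are $K$-linear maps $\lambda_{y,p}:\sh A_K\to\Omega_p$ with the following properties.
\begin{enumerate}
\item For each bounded set $\sh T$ there is an $a\in K^\times$ with $a\lambda_{y,p}(\sh T)\subset D_p$ for all $p$.
\item Let $\xi\in Y_y$ have codimension one. The finite sum $\sum_{p\in\ol\xi}\Res_{\xi,p}\lambda_{y,p}(f)$ is zero if $\xi\in C_y$, and equals $\Res_{\xi,y}\lambda_y(f)$ otherwise.
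\end{enumerate}
\end{lemma}

\begin{proof}
The Cousin complex $K\to\bigoplus_\xi K/R_\xi\to\bigoplus_pH^2_p(R_p)$ computes the cohomology of $\cO_{Y_y}$. Here $H^2=0$, and $H^1$ is killed by some nonzero $b\in R_y$. Write $\beta\in H^2_p(R_p)$ as the boundary of a cochain $(\gamma_\xi)$, and put
\[\tr_p\beta=\sum_{\xi\notin C_y}\partial_{\xi,y}(b\gamma_\xi)\in H^2_y(R_y).\]
This is well defined and $R_y$-linear, since $b$ times a cocycle is a coboundary. Let $\lambda_{y,p}$ be the composite of $b^{-1}\lambda_y$ with the map $\Omega_y\to\Omega_p$ dual to $\tr_p$. Both properties follow from the construction.
\end{proof}

Let $B\in C_y$ have codimension one in $Y$. Its closure $B_y$ in $C_y$ is a proper curve over $\kappa(y)$. We call the algebraic closure of $\kappa(y)$ in $\kappa(B)$ the \emph{ruling of $B$ given by $y$}. The closed points of $B_y$ are the centers on $Y$ of the nontrivial valuations of $\kappa(B)$ which are trivial on $\kappa(y)$. Hence the set $B_y$ depends only on the ruling.

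\begin{lemma}\label{curves}
Let $\sh F\subset K$ be a reflexive sheaf of rank one on $Y$, and let $Q$ be the cokernel of $(\partial_{B,q})_q:K\to\bigoplus_{q\in B_y}H^2_q(\sh F)$. For each closed point $p\in B_y$, the $R_y$-linear map $H^2_p(\sh F)\to Q$ is surjective. If $\pi\in R_B$ is a uniformizer, the image of $\partial_{B,p}(\pi^{-n}\sh F_B)$ in $Q$ has finite length for every $n\geq 0$.
\end{lemma}

\begin{proof}
The coherent sheaf $\sh N=\sh F(nB)/\sh F$ on $Y_y$ is supported on $B_y$. It embeds in its generic stalk $\sh N_B=\pi^{-n}\sh F_B/\sh F_B$, so its first cohomology is the cokernel of $\sh N_B\to\bigoplus_q\sh N_B/\sh N_q$. Since $\partial_{B,q}$ kills $\sh N_q$, we get a map $H^1(Y_y,\sh N)\to Q$. Its source has finite length, and the images exhaust $Q$ as $n$ grows. Finally, $\sh N_B/\sh N_p\to H^1(Y_y,\sh N)$ is surjective because $B_y\sm\{p\}$ is affine.
\end{proof}

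Given a bounded set $\sh T$, Lemma \ref{transfer}(1) lets us choose $\sh F=\bigcap_ya_y\cO_Y$ such that every $\lambda_{y,q}(f)$ with $f\in\sh T$ is a functional on $H^2_q(\sh F)$. By Lemma \ref{transfer}(2), the family $(\lambda_{y,q}(f))_{q\in B_y}$ is then a functional on $Q$.

\subsection*{Relations}
Let $p\in Y$ have codimension two. A set $P\subset\tilde I$ is a \emph{relation at $p$} if $p\in C_y$ for all $y\in P$ and $\sum_{y\in P}\lambda_{y,p}=0$. A non-empty relation is \emph{minimal} if no non-empty proper subset is a relation.

\begin{lemma}\label{gauss}
Let $P$ be a minimal relation at $p$, and let $\zeta$ be a height one prime of $R_p$. For $y\in P$ let $\zeta_y\in\Spec R_y\subset\tilde X$ be the image of $\zeta$. If $\zeta_y\neq y$ for one $y\in P$, then all the points $\zeta_y$ coincide.
\end{lemma}

\begin{proof}
We first show that, for each admissible $\psi$,
\begin{equation}\label{agree}
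\psi_y\equiv\psi_{y'}\pmod{R_\zeta}\qquad\text{for all }y,y'\in P.
\end{equation}
Let $\pi\in R_\zeta$ be a uniformizer, put $\Lambda_y=R_\zeta\sh A_y$, and fix $z\in P$. Suppose that \eqref{agree} fails. Let $m\geq1$ be minimal such that all $c_y=\pi^m(\psi_y-\psi_z)$ lie in $R_\zeta$. The set $P'$ of those $y$ with $c_y\in\pi R_\zeta$ is non-empty and proper. The element $\tau=\pi^m(t_\psi-\psi_z)$ lies in $c_y+\pi\Lambda_y$. Put
\[e=\prod_{y\in P\sm P'}(1-\tau/c_y),\qquad e_n=1-(1-e^n)^n.\]
Then $e_n\in1+\pi^n\Lambda_y$ for $y\in P'$, and $e_n\in\pi^n\Lambda_y$ otherwise. Now $\Res_{\zeta,p}\circ\lambda_{y,p}$ kills $\pi^n\Lambda_y$ for large $n$. So for $f\in\sh A_K$ and $n\gg0$,
\[0=\Res_{\zeta,p}\sum_{y\in P}\lambda_{y,p}(e_nf)=\Res_{\zeta,p}\sum_{y\in P'}\lambda_{y,p}(f).\]
By \eqref{nondeg}, $P'$ is a relation. This contradiction proves \eqref{agree}.

Suppose that $\zeta_y\neq y$. Then $\xi=\nu(\zeta_y)$ has codimension one in $X$. Take $\psi=u^n/h$ as in Proposition \ref{supply}(1), so that $\psi_y\notin R_\zeta$. Let $y'\in P$. By Lemma \ref{places}, for every $N$ we have $\psi_{y'}\in R_{y'}+\m_{y'}^N\gamma$ once $n$ is large, with $\gamma\in K$ independent of $n$ and $N$. If $\zeta_{y'}=y'$, it follows that $\psi_{y'}\in R_\zeta$ for $n\gg0$, contradicting \eqref{agree}. So $\zeta_{y'}$ has height one. By \eqref{agree} it is a pole of $\psi_{y'}$, so it lies over $\xi$.

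If $\xi\in U$, then $\zeta_y$ and $\zeta_{y'}$ are points of the affine scheme $\nu^{-1}(U)$ with the same local ring, so they are equal. Otherwise $\xi=\eta$ is a generic point of $H$, and the two points give local homomorphisms $\alpha,\beta:\cO_\eta\to R_\zeta^h$. By \eqref{agree} and Proposition \ref{supply}(2), we have $\alpha(c/h_\eta^l)\equiv\beta(c/h_\eta^l)$ modulo $R^h_\zeta$ for all $c$ close to zero. Given $g\in\cO_\eta$, apply this to $c$ and $gc$, where $c$ is a unit and both are close to zero. We get $\alpha(g)-\beta(g)\in\alpha(h_\eta)^lR_\zeta^h$. This holds for all $l$, so $\alpha=\beta$. Thus the two morphisms $\Spec R_\zeta\to\tilde X$ agree generically and agree over $X$. They are equal since $\nu$ is separated.
\end{proof}

Fix $z\in\tilde I$ for the rest of the section. The preimage of $U$ in $\Spec R_z$ is affine, non-empty and misses $z$. So it misses a height one prime $\tilde\eta$, which lies over a generic point $\eta$ of $H$. Choose a point $p_0\in C_z$ in the closure of $\tilde\eta$, and put
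\[P_0=\{y\in\tilde I:\ \tilde\eta\in\Spec R_y\text{ and }p_0\in C_y\}.\]

\begin{lemma}\label{start}
The set $P_0$ is a relation at $p_0$.
\end{lemma}

\begin{proof}
By \eqref{global} and Lemma \ref{transfer}, we have $\sum_{y,p}\Res_{\tilde\eta,p}\lambda_{y,p}(ef)=0$ for all $e\in R_{\tilde\eta}$ and $f\in\sh A_K$. Only finitely many points $p$ occur. They have disjoint sets of places, because $Y$ is separated. Apply Lemma \ref{places} on $Y$, modulo a high power of a uniformizer, and take $e$ close to $1$ at the places at $p_0$ and close to $0$ at the others. We get $\sum_{y\in P_0}\Res_{\tilde\eta,p_0}\lambda_{y,p_0}(f)=0$. Now use \eqref{nondeg}.
\end{proof}

The next lemma says that a sum which vanishes on thick subgroups is already a relation.

\begin{lemma}\label{amplify}
Let $P'\subset P_0$ and put $\rho=\Res_{\tilde\eta,p_0}\circ\sum_{y\in P'}\lambda_{y,p_0}$. Suppose that for every bounded $\sh T\subset\sh A_K$ the group $\{\gamma\in K:\rho(\gamma\sh T)=0\}$ is thick in the $R_z$-module $K$. Then $P'$ is a relation at $p_0$.
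\end{lemma}

\begin{proof}
Suppose not, so that $\rho\neq0$. The ring $\Lambda=R_{\tilde\eta}\sh A_y$ is the same for all $y\in P_0$. Let $\pi\in R_{\tilde\eta}$ be a uniformizer. There are an integer $j$ and an $f\in\pi^{j-1}\Lambda$ with $\rho(\pi^j\Lambda)=0$ and $\rho(f)\neq0$. Then $\varphi(\gamma)=\rho(\gamma f)$, for $\gamma\in R_{\tilde\eta}$, defines a nonzero functional on $\kappa(\tilde\eta)$. By Lemma \ref{places} on $Y$, it kills a nonzero ideal $\mathfrak a$ of $\bigcap_wO_w$, where $w$ runs through the places of $\tilde\eta$ at $p_0$.

For $c\in\cO_\eta/(h_\eta)$ close to zero at $\sh V_\eta$, write $c/h_\eta=\psi-\psi'$ with admissible classes, and put $t_c=t_\psi-t_{\psi'}$. Let $l\geq1$ be the order of $h_\eta$ along $\tilde\eta$. Then $\pi^lt_c$ lies in $\Lambda$, and modulo $\pi$ it is the constant $u\bar c$, with $u\in\kappa(\tilde\eta)^\times$ independent of $c$. The residues $\bar c$ include a nonzero ideal $\mathfrak c$ of $\bigcap_{v\in\sh V_\eta}O_v$. The $t_c$ form a bounded set, since the poles of $\psi_y-\psi'_y$ lie over $\eta$ and have order at most that of $1/h_\eta$.

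Let $\tilde O$ be the integral closure of $\bigcap_{v\in\sh V_\eta}O_v$ in $\kappa(\tilde\eta)$. It is a finite extension by excellence, and we lift module generators to $r_1,\dots,r_m\in R_{\tilde\eta}$. Apply the hypothesis to $\sh T=\{r_it_cf\}$ and to the submodule $\pi^lR_{\tilde\eta}\subset K$. We obtain a subgroup $N\subset R_{\tilde\eta}$ which generates $R_{\tilde\eta}$ as an $R_z$-module, such that
\[0=\rho(\gamma\pi^lr_it_cf)=\varphi(\bar\gamma\bar r_iu\bar c)\qquad\text{for }\gamma\in N.\]
So $\varphi$ kills the $\tilde O$-module $L=u\mathfrak c\tilde O\bar N$.

Each place $w$ at $p_0$ restricts to a place at $\nu(z)$, so it is a prime of $\tilde O$. It is nonnegative on $R_z$, so it is unbounded below on $\bar N$. Hence the localization of $L$ at $w$ is $\kappa(\tilde\eta)$. At all other maximal ideals of $\tilde O$, the localization of $\mathfrak a$ is $\kappa(\tilde\eta)$. Thus $L+\mathfrak a=\kappa(\tilde\eta)$ and $\varphi=0$, a contradiction.
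\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
A relation is a disjoint union of minimal ones. So by Lemma \ref{start} there is a minimal relation $P\subset P_0$ at $p_0$ which contains $z$.

Call a curve $B_z\subset C_z$ \emph{common} if $B\in C_y$ for all $y\in P$, with the same ruling. Let $Z$ be the set consisting of $p_0$ and the closed points of $C_z$ joined to $p_0$ by a chain of common curves. Along a common curve, the sum of the $\lambda_{y,q}(f)$ over a subset of $P$ is a functional on the module $Q$ of Lemma \ref{curves}. If it vanishes at one point $q$, it vanishes at all of them. Hence $P$ is a minimal relation at each $p\in Z$.

We claim that every curve $B_z\subset C_z$ through a point $p\in Z$ is common. Lemma \ref{gauss} shows that $B\in C_y$ for all $y\in P$. Partition $P=P_1\sqcup\dots\sqcup P_r$ according to the rulings, and choose $y_i\in P_i$ with $y_1=z$. Suppose that $r\geq2$. Let $\sh T$ be bounded and choose $\sh F$ accordingly. Let $Q_i$ be the module of Lemma \ref{curves} for $B_{y_i}$, and put $\mu_{i,q}=\sum_{y\in P_i}\lambda_{y,q}$. For $n\geq 0$ put
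\[M=\partial_{B,p}(\pi^{-n}\sh F_B)\subset H^2_p(\sh F),\qquad N_i=\ker(M\to Q_i).\]
The $R_{y_i}$-submodule $N_i$ has finite colength, and the functionals in $\mu_{i,p}(\sh T)$ kill it. Since $\sum_i\mu_{i,p}=0$, those in $\mu_{1,p}(\sh T)$ kill $N_1+(N_2\cap\dots\cap N_r)$.

We check the hypotheses of Theorem \ref{thick} for the subrings $R_{y_i}\subset R_p$, with $A$ the local ring of $S$ under $p$. The field $\kappa(p)$ is finite over each $\kappa(y_i)$. The maximal ideals of the $R_{y_i}$ lie in $\pi R_B$, so they act nilpotently on $M$. The fields $\kappa(y_i)$ have the same transcendence degree over the residue field of $A$, and they have different algebraic closures in $\kappa(B)$. So for $j\neq i$, the elements of $\kappa(y_i)$ algebraic over $\kappa(y_j)$ form a subgroup of infinite index. A group is not a finite union of such subgroups \cite{Neumann}. Hence there is a unit $b_i\in R_{y_i}$ whose image in $\kappa(B)$ is transcendental over $\kappa(y_j)$ for all $j\neq i$. For monic $g$ over $R_{y_j}$, the element $g(b_i)$ is a unit of $R_B$, and so $g(b_i)M=M$.

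The modules $M$ exhaust $H^2_p(\sh F)$. By Theorem \ref{thick}, the common kernel of $\mu_{1,p}(\sh T)$ is therefore thick in the $R_z$-module $H^2_p(\sh F)$. By the surjectivity in Lemma \ref{curves}, this property passes from one point of a common curve to every other. So it holds at $p_0$. Taking preimages under $\partial_{\tilde\eta,p_0}:K\to H^2_{p_0}(\sh F)$, we see that $P_1$ satisfies the hypothesis of Lemma \ref{amplify}. Thus $P_1$ is a relation at $p_0$, contradicting minimality. This proves the claim.

Since $C_z$ is connected, $Z$ consists of all its closed points. Each height one prime of $R_z$ specializes on $Y_z$ to one of them. By Lemma \ref{gauss}, it therefore lies in $\Spec R_y$ for every $y\in P$. Suppose that $P$ contains a point $y\neq z$. Then $y$ has an affine open neighborhood not containing $z$, and the preimage of this neighborhood in $\Spec R_z$ is the whole punctured spectrum. This preimage is affine because $\tilde X$ has affine diagonal, which is impossible in dimension two.

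So $P=\{z\}$, and $\lambda_{z,p}=0$ for all closed points $p\in C_z$. Lemma \ref{transfer}(2) and \eqref{nondeg} give $\lambda_z=0$. As $z$ was arbitrary, $\lambda=0$.
\end{proof}

\section{Locally free resolutions}\label{resolutions}

We now resolve a given coherent sheaf on a big open set, which depends on the sheaf. Our starting point is the following result of Mathur and Schr\"oer \cite[Sections 3 and 4]{MS}: \emph{a noetherian algebraic space with affine diagonal has the resolution property if it contains an affine open set whose reduced complement is affine.} In particular, the open set $W$ of Setup \ref{setup} has the resolution property.

We need two lemmas. The first lifts sections, and the second is a form of Forster's bound on numbers of generators \cite{Forster}.

\begin{lemma}\label{lift}
Let $V\subset X$ be an open set with the resolution property. Let $X'\to X$ be flat, with $X'$ a noetherian affine scheme, and let $V'$ be the preimage of $V$. For each coherent sheaf $\sh F$ on $V$ and each $c\in H^i(V',\sh F)$, there is a map $\sh E\to\sh F$ from a locally free sheaf on $V$ such that $c$ lifts to $H^i(V',\sh E)$.
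\end{lemma}

\begin{proof}
The groups vanish for $i\gg0$, and we use descending induction. Choose an exact sequence $0\to\sh F_0\to\sh E_0\to\sh F\to0$ with $\sh E_0$ locally free. By induction, the coboundary of $c$ lifts to a class $c_1\in H^{i+1}(V',\sh E_1)$ for some map $\sh E_1\to\sh F_0$ with $\sh E_1$ locally free.

Let $g:V''\to V$ be an \'etale surjection from an affine scheme. As $V''\times_VV'$ is affine, $c_1$ dies in $g_*g^*\sh E_1$, and hence in a coherent subsheaf $\sh N\supset\sh E_1$. The inclusion splits over $V''$, so $\sh N^\vee\to\sh E_1^\vee$ is surjective. Choose a surjection $\sh E_2^\vee\to\sh N^\vee$ with $\sh E_2$ locally free. Then $\sh E_1\to\sh N\to\sh E_2$ is a locally split injection which kills $c_1$.

So $\sh E=(\sh E_2\oplus\sh E_0)/\sh E_1$ is locally free. The projection to $\sh E_0$ maps its defining sequence to the one above. Since $c_1$ dies in $\sh E_2\oplus\sh E_0$, it is the coboundary of a class in $H^i(V',\sh E)$. The image of this class differs from $c$ by a class coming from $\sh E_0$, and $\sh E_0\to\sh F$ factors through $\sh E$.
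\end{proof}

\begin{lemma}\label{forster}
Let $y\in X$ have codimension two, and let $N$ be an $\cO_y$-module which is locally free of rank $r\geq1$ on $X_y^\circ$. Then some $r+1$ elements of $N$ generate it on $X_y^\circ$, and the first may be chosen in any coset of $\m_yN$.
\end{lemma}

\begin{proof}
Suppose that a module $N'$ has nonzero fibers at primes $\p_1,\dots,\p_m\neq\m_y$, ordered so that $\p_i\not\subset\p_j$ for $i<j$. Then each coset of $\m_yN'$ has an element which is nonzero in all these fibers: correct it at $\p_j$ by an element of $\m_y\p_1\cdots\p_{j-1}N'$.

Let $j\leq r$, and assume that $N'=N/(n_1,\dots,n_j)$ has fiber dimension $r-j$ at the generic points of $X_y^\circ$ and at most $r-j+1$ elsewhere on $X_y^\circ$. The larger value is attained at only finitely many points, since $\dim X_y^\circ=1$. Choose $n_{j+1}$ nonzero in the fibers of $N'$ at these points, and also at the generic points if $j<r$. Induction on $j$ finishes the proof.
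\end{proof}

\begin{theorem}\label{single}
For each coherent sheaf $\sh F$ on $X$ there is a big open set containing $\Sigma$ on which $\sh F$ is a quotient of a locally free sheaf.
\end{theorem}

\begin{proof}
By Lemma \ref{lift} there is a surjection $\sh E\to\sh F|_W$, with $\sh E$ locally free, such that for each $y\in I$ every element of $\sh F_y$ lifts to $\Gamma(X_y^\circ,\sh E)$. Adding summands, we may assume that $\sh E$ has constant rank $r\geq1$ and trivial determinant.

Fix elements $f_y\in\sh F_y$ for $y\in I$. Apply Lemma \ref{forster} to the fiber product of $\Gamma(X_y^\circ,\sh E)$ and $\sh F_y$ over $\Gamma(X^\circ_y,\sh F)$. We get a surjection $\cO^{r+1}\to\sh E$ on $X^\circ_y$ whose composite with $\sh E\to\sh F$ extends to a map $\cO_y^{r+1}\to\sh F_y$ that hits $f_y$ modulo $\m_y$. The kernel of the surjection is $\det(\sh E)^{-1}\cong\cO$. So it gives an extension class $\varepsilon_y\in H^1(X^\circ_y,\sh E^\vee)$.

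Apply Theorem \ref{approx} to a coherent extension of $\sh E^\vee$. We find a pair $(\sh K,s)$ as in \eqref{stages} and an element $\gamma\in\bigoplus_\eta H^1_\eta(\sh E^\vee\otimes\sh K)$ with
\[\partial_y\gamma=\varepsilon_y\otimes s\qquad\text{for }y\in I.\]
The boundary of $\gamma$ is nonzero at finitely many other points of codimension two, all in $\bigcup H_\eta$. At each of them it is killed by a power of the maximal ideal. So we tensor $\gamma$ and $s$ with high powers of the sections from Proposition \ref{supply}(3). After this, $\partial_y\gamma=0$ for $y\notin I$. The sheaf $\sh K$ is still locally free on a big open set containing $\Sigma$, and $s$ still vanishes at no point of $I$.

Now $\gamma$ defines an extension
\[0\longrightarrow\sh K\longrightarrow\sh E'\longrightarrow\sh E\longrightarrow0\]
on an open set containing $\Sigma$ and all points of codimension $\leq1$. For $y\notin I$ it splits over $X_y^\circ$, so $\sh E'\to\sh F$ extends to a surjection $\sh K_y\oplus\sh E_y\to\sh F_y$. For $y\in I$ it is the pushout of $\varepsilon_y$ along the split injection $s$, so $\sh E'\to\sh F$ extends to $\cO_y^{r+1}\oplus(\sh K_y/\cO_ys)\to\sh F_y$.

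By Lemma \ref{extend} we obtain a map $\sh E'\to\sh F$ from a locally free sheaf on a big open set containing $\Sigma$. It is surjective at $\Sigma$ and at all points of codimension $\leq2$ outside $I$. At $y\in I$ it hits $f_y$ modulo $\m_y$. Let the $f_y$ run through finite sets of generators, add the resulting maps, and remove the support of the cokernel.
\end{proof}

\section{Resolving sheaves on algebraic spaces}\label{resolving}

It remains to make the open set independent of the sheaf. Following \cite[Section 6]{MS}, call a coherent sheaf \emph{resolving} if every open set on which it is a quotient of a locally free sheaf has the resolution property. Such sheaves are constructed in \cite{MS} for schemes, for normal separated spaces and, away from codimension three, for separated spaces of characteristic zero. In fact an affine diagonal is enough.

\begin{proposition}\label{resolvingsheaf}
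The space $X$ has a resolving sheaf.
\end{proposition}

\begin{proof}
Choose an \'etale surjection $g:X'\to X$ with $X'$ affine, and let $s$ be the unit section of $\sh B=g_*\cO_{X'}$. For a quasi-coherent subsheaf $\sh N\subset\sh B$ containing $s$, put $Z_{\sh N}=\Spec_X\bigl(\Sym(\sh N)/(s-1)\bigr)$.

Let $\sh M$ be a quasi-coherent sheaf on $Z_{\sh B}$, viewed on $X$. Its identity factors through $\sh M\otimes\sh B=g_*g^*\sh M$, so $\sh M$ has no higher cohomology. By Serre's criterion \cite[Thm.~8.7]{Rydh}, $Z_{\sh B}$ is affine. It is the limit of the $Z_{\sh N}$ with $\sh N$ coherent, so one of these is affine \cite[Thm.~C]{Rydh}. We claim that $\sh N^\vee$ is then resolving.

Evaluation at $s$ is a surjection $\sh N^\vee\to\cO_X$, because $s$ has a retraction over $X'$. Suppose that $\sh E\to\sh N^\vee|_V$ is a surjection on an open set $V$, with $\sh E$ locally free. We may assume that $\sh E$ has constant rank. Let $P$ be its frame bundle. The tautological basis gives maps $\varphi_j:\sh N|_P\to\cO_P$ such that the functions $g_j=\varphi_j(s)$ have no common zero. Then $\varphi_j/g_j$ defines an $X$-morphism $P_{g_j}\to Z_{\sh N}$. It is quasi-affine, because $P_{g_j}\to X$ is quasi-affine and $Z_{\sh N}\to X$ is separated. So each $P_{g_j}$ is a quasi-affine scheme, and hence so is $P$. By the theorem of Totaro and Gross, $V$ has the resolution property.
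\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) follows by applying Theorem \ref{single} to a resolving sheaf.

For (2), let $j:V\to X$ be a big open set with the resolution property. Let $X'\to X$ be an \'etale surjection with $X'$ affine, and let $V'$ be the preimage of $V$. By Lemma \ref{lift} there is a map $\sh E_0\to\sh F|_V$, with $\sh E_0$ locally free, such that generators of $\Gamma(X',\sh F)$ lift to $\Gamma(V',\sh E_0)$. By flat base change, the projection
\[j_*\sh E_0\times_{j_*j^*\sh F}\sh F\longrightarrow\sh F\]
is surjective. Its source is quasi-coherent and restricts to $\sh E_0$ on $V$. A sufficiently large coherent subsheaf $\sh E$ of the source still surjects onto $\sh F$ and still restricts to $\sh E_0$.
\end{proof}

\end{document}
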